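# Frobenius–Schur indicators in nilpotent, tame and metacyclic 2-blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray and Sambale determined the Frobenius–Schur indicators in real 2-blocks with dihedral defect groups. We extend this to all metacyclic defect groups, in particular to quaternion and semidihedral ones. We also show that one infinite family in the dihedral classification does not exist. Along the way we prove Sambale's conjecture on indicators in nilpotent blocks, for arbitrary defect groups. As an application, we identify the Morita equivalence class of the semidihedral block of the Monster.

## 1. Results

Throughout, $B$ is a real 2-block of a finite group $G$, with defect group $D$ and extended defect group $E$. For the principal block we use $E=D\times C_2$, so that always $|E:D|=2$. We write $\epsilon$ for the Frobenius–Schur indicator, extended linearly. For $\lambda\in\operatorname{Irr}(D)$ and $u\in D$ put

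$$\epsilon_E(\lambda)=\frac1{|D|}\sum_{e\in E\setminus D}\lambda(e^2),\qquad r(u)=|\{e\in E\setminus D:e^2=u\}|=\sum_\lambda\epsilon_E(\lambda)\lambda(u).$$

**Previous work.** Murray determined the indicators when $D$ is cyclic or a Klein four-group [M2], and when $D$ is dihedral [M3]. Sambale [S3, Theorem 1] removed two families from the dihedral list and stated that all the others occur.

For other tame blocks, Sambale showed that two or four characters of height 0 are real, and that these have indicator 1. For $D=Q_8$ he determined the indicators of height 0, and all indicators if $E\cong Q_{16}$ or $SD_{16}$. He also settled $D=C_4\times C_4$. Even nilpotent blocks with $D=Q_8$ and $E=D\times C_2$ were left open.

Theorem A(a) below is Conjecture B of [S2]. It was known for abelian or dihedral $D$, and for solvable or quasisimple $G$. I know of no stronger results on these questions.

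### Nilpotent blocks

**Theorem A.** *Let $B$ be nilpotent, with projective indecomposable character $\Phi$.*

*(a) There is a height-preserving bijection $\operatorname{Irr}(D)\to\operatorname{Irr}(B)$ under which the image of $\lambda$ has indicator $\epsilon_E(\lambda)$. Moreover $\epsilon(\Phi)=r(1)$.*

*(b) If $B$ is non-principal and $t\in G$ is an involution, then $[\Phi_{C_G(t)},1]=|t^G\cap(E\setminus D)|$.*

Thus Conjectures 4 and 5 of [S3] also hold for nilpotent blocks.

### Tame blocks

Let $D$ be dihedral, quaternion or semidihedral of order $2^d\ge8$. Let $Z=Z(D)=\langle z\rangle$, and let $X=\langle x\rangle$ be a cyclic maximal subgroup of $D$ that is normal in $E$.

For $K\le D$ of index at most 2, let $E_K=D\rtimes\langle e\rangle$, where the involution $e$ centralizes $K$ and multiplies the other elements of $D$ by $z$. Thus $E_D=D\times C_2$ and $E_X=D*C_4$. By Lemma 7, the following table lists all possible $E$, with the value $\mu=\epsilon_E(\psi)$ for faithful $\psi\in\operatorname{Irr}(D)$. In the entries $E_K$, the subgroup $K$ is maximal and $d\ge4$.

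| $D$ | $\mu=1$ | $\mu=-1$ | $\mu=0$ |
|---|---|---|---|
| dihedral | $E_D$, $D_{2^{d+1}}$ | $E_X$, $SD_{2^{d+1}}$ | $E_K$, $K$ dihedral |
| quaternion | $E_X$, $SD_{2^{d+1}}$ | $E_D$, $Q_{2^{d+1}}$ | $E_K$, $K$ quaternion |
| semidihedral | $E_K$, $K$ dihedral | $E_K$, $K$ quaternion | $E_D$, $E_X$ |

Let $\mathcal F$ be the fusion system of $B$, chosen compatibly with $E$ as in Section 2. Call a subgroup $C_2^2$ or $Q_8$ of $D$ *special* if it has an $\mathcal F$-automorphism of order 3. By [Br, Ol], $\operatorname{Irr}(B)$ consists of:

* four characters $\chi_1,\dots,\chi_4$ of height 0;
* characters $\chi_\psi$ of height 1 and equal degree, indexed by the non-linear $\psi\in\operatorname{Irr}(D)$ as in Lemma 8;
* $m$ *extra* characters $\xi$ of height $d-2$.

Here $m=l(B)-1$ if $D$ is quaternion, $m=1$ if $D$ is semidihedral with a special $Q_8$, and $m=0$ otherwise. If $D=Q_8$ and $m=2$, then $\chi_\psi$ denotes a real one among the three characters of height 1.

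Two signs are read off from the degrees:

* $\delta=-1$ if one $\chi_j(1)$ is the sum of the other three, and $\delta=1$ otherwise;
* for $d\ge 4$, $\tau=1$ if $\sum_j\chi_j(1)=2\chi_\psi(1)$, and $\tau=-1$ otherwise.

**Theorem B.**

*(a) The characters of height 0 have indicators $1,1,0,0$ if either $\delta=1$ and $E$ has maximal class, or $\delta=-1$ and $E$ does not. Otherwise they have indicators $1,1,1,1$. If $l(B)\le2$ or $D$ is semidihedral, then $\delta=1$.*

*(b) We have $\epsilon(\chi_\psi)=\mu$ if $\psi$ is faithful, and $\epsilon(\chi_\psi)=1$ otherwise.*

*(c) Let $m>0$. There are as many non-real extra characters as non-real characters of height 0. If the extra characters are real, then:*

* *if $\mu\ne0$, they have indicator $\mu$;*
* *if $\mu=0$ and $m=1$, write $E=E_K$; then $\epsilon(\xi)=-\tau$ if the special subgroups $Q_8$ lie in $K$, and $\epsilon(\xi)=\tau$ otherwise;*
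* *if $\mu=0$ and $m=2$, then $\epsilon(\xi_1)\epsilon(\xi_2)=-\tau$.*

For dihedral $D$, Theorem B restates Murray's values. The last item cannot be sharpened in terms of these data. Section 6 gives two Morita equivalent blocks with isomorphic triples $(D,E,\mathcal F)$ whose extra characters have indicators $1,1$ and $-1,-1$.

**Theorem C.** *A pair $(D,E)$ from the table and a saturated fusion system $\mathcal F$ on $D$ come from a real block if and only if*

1. *$E$ normalizes $\mathcal F$, and*
2. *if $E=E_K$, every special Klein four-group lies in $K$.*

*For quaternion and semidihedral $D$, every list of indicators then allowed by Theorem B occurs. It occurs for all applicable $d$, except possibly when $m=2$, $\mu=0$ and $\epsilon(\xi_1)=\epsilon(\xi_2)$. In that case each of the values $0,\pm1$ occurs for $d=4$.*

In particular, the row of [S3, Theorem 1] with Morita class $\mathrm{PSL}_2(q)$ and $E\cong C_{2^{d-1}}\rtimes C_2^2$ **does not occur**, since it violates condition 2. The example given there uses $\mathrm{PSL}_2(p^2)$ extended by a field automorphism. That group has Sylow 2-subgroup $D\times C_2$, because the automorphism centralizes the subgroup $\mathrm{PGL}_2(p)$ of odd index.

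### The remaining metacyclic blocks

A non-nilpotent 2-block with metacyclic defect group is tame or has homocyclic defect group [S1, Theorem 8.1]. So the next theorem completes the metacyclic case.

**Theorem D.** *Let $B$ be non-nilpotent with $D\cong C_{2^n}\times C_{2^n}$, $n\ge2$. Then $E$ splits over $D$, and every real character in $\operatorname{Irr}(B)$ has indicator 1. The number of real characters is $(r(1)+2)/3$ if $E$ centralizes $\Omega_1(D)$, and $2^n+2$ otherwise.*

Macgregor [Ma] showed that the block of the Monster with defect group $SD_{16}$ lies in one of Erdmann's classes $SD(3\mathcal B)_2$ and $SD(3\mathcal C)_{2,1}$, without deciding which.

**Corollary E.** *This block lies in $SD(3\mathcal B)_2$.*

I do not decide whether the exceptional lists in Theorem C occur for $d\ge5$. Nor do I prove Conjectures 4 and 5 of [S3] for non-nilpotent blocks.

## 2. Real source idempotents

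We use standard block theory as in [Li]. Let $(\mathbb K,\mathcal O,k)$ be a large enough complete 2-modular system, with $k$ algebraically closed. Let $G^0$ be the set of elements of odd order. Write $\chi^0$ for restriction to $G^0$, and $[\ ,\ ]^0$ for the part of the inner product summed over $G^0$. The function $\theta=\sum_{\chi\in\operatorname{Irr}(G)}\epsilon(\chi)\chi$ counts square roots.

Following [M1], let $\tilde G=G\times\langle\sigma\rangle$ act on $G$ and on $\mathcal OG$, where $G$ acts by conjugation and the involution $\sigma$ inverts group elements. Let $g_0$ lie in a real defect class of $B$. Thus the coefficient of $g_0$ in $1_B$ is a unit, and its class sum is invertible on $B$.

We take $E$ to be a Sylow 2-subgroup of the stabilizer of $g_0$ in $\tilde G$, and $D=E\cap G$. For non-principal $B$, projection to $G$ identifies $(D,E)$ with the usual defect pair [S2, Section 3].

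Let $R\le\tilde G$ be a 2-group fixing $a\in\mathcal OG$. Define $\operatorname{Br}_R(a)\in kG$ by reducing $a$ and deleting the group elements not fixed by $R$. It vanishes exactly when the reduction of $a$ is a sum of relative traces from proper subgroups of $R$.

**Lemma 1.** *There is a primitive idempotent $i\in B^D$, fixed by $E$, such that $\operatorname{Tr}_D^G(i)$ is a unit of $Z(B)$.*

*Proof.* The coset $E\setminus D$ induces an anti-involution $*$ on $A=B^D$. Let $\omega:Z(B)\to k$ be the central character, and put $f(a)=\omega(\operatorname{Tr}_D^G a)$. Then $f(a^*)=f(a)$.

If $\chi$ has height 0, then $f(a)$ is the reduction of $|G:D|\chi(a)/\chi(1)$, which is a unit multiple of $\chi(a)$. Hence $f$ is a linear combination of the traces of the simple factors of $A/J(A)$.

The element $a=g_01_B$ satisfies $a^*=a$ and $f(a)\ne0$. Factors interchanged by $*$ together contribute zero to $f(a)$. So some $*$-stable factor $M_n(k)$, occurring in $f$ with non-zero coefficient, contains a self-adjoint element of non-zero trace.

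On this factor, $*$ is the adjoint map of a non-degenerate symmetric form. The form is not alternating, because the product of an alternating and a symmetric matrix has trace zero. Projection onto a non-isotropic line is therefore a self-adjoint idempotent of rank one. Lift it to $j\in A$. Then $i=\lim_s(jj^*)^{2^s}$ is a $*$-fixed primitive idempotent with $f(i)\ne0$. ∎

Fix such an $i$, and let $c=\operatorname{Tr}_D^G(i)^{-1}$. Then

$$1_B=\operatorname{Tr}_E^{\tilde G}(ci).\tag{1}$$

Since $\operatorname{Br}_E(1_B)\ne0$, it follows that $\operatorname{Br}_E(i)\ne0$. In particular $i$ is a source idempotent. For $Q\le D$, let $b_Q$ be the block of $kC_G(Q)$ containing $\operatorname{Br}_Q(i)$. These blocks define $\mathcal F$. They are permuted by $E$, so $E$ normalizes $\mathcal F$.

The next lemma is a version of Murray's theory of real subpairs [M3].

**Lemma 2.**

*(a) If $R\le N_E(Q)$, then $R$ fixes $1_{b_Q}$ and $\operatorname{Br}_R(1_{b_Q})\ne0$.*

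*(b) Let $(Q,b')$ be a $B$-Brauer pair. Let $R\le N_{\tilde G}(Q)$ be a 2-group fixing $1_{b'}$, with $\operatorname{Br}_R(1_{b'})\ne0$. Then $(QR)^g\le E$ and $b'^g=b_{Q^g}$ for some $g\in G$.*

*(c) If $Q$ is fully $\mathcal F$-centralized and $C_E(Q)\not\le D$, then $b_Q$ is real with defect pair $(C_D(Q),C_E(Q))$. Conversely, if $b_Q$ is real, some $\mathcal F$-conjugate of $Q$ satisfies these hypotheses.*

*Proof.* (a) Put $j=\operatorname{Br}_Q(i)$. The map $a\mapsto jaj$ is $R$-equivariant and sends $1_{b_Q}$ to $j$. Moreover $\operatorname{Br}_R(j)\ne0$, because $\operatorname{Br}_E(i)\neq0$.

(b) By (1), $1_{b'}=\sum 1_{b'}\operatorname{Br}_Q(c\,{}^gi)$. The sum is over the $Q$-fixed cosets $gE$, where we take $g\in G$. The group $R$ permutes the summands, so some $R$-fixed coset has a non-zero summand. This gives $g$.

(c) Taking $Q=1$ in (b) characterizes extended defect groups as the maximal 2-subgroups $R$ with $\operatorname{Br}_R(1_B)\ne0$. If $C_E(Q)\not\le D$, then $b_Q$ is real by (a). The characterization, applied to $b_Q$, puts $C_E(Q)$ inside an extended defect group. If $Q$ is fully centralized, the orders agree. For the converse, apply (b) to an extended defect group $R$ of $b_Q$. ∎

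**Remark 3.** Call a Brauer pair $(D,b')$ *adapted* if $E$ fixes $1_{b'}$ and $\operatorname{Br}_E(1_{b'})\ne0$. By Lemma 2, the adapted $B$-pairs are the $N_G(E)$-conjugates of $(D,b_D)$. So the triple $(D,E,\mathcal F)$ is well defined. For $z\in D\cap Z(E)$, the block $b_z$ has triple $(D,E,C_{\mathcal F}(z))$.

Now let $Z\le Z(G)$ have order 2, and let $\bar B$ be the dominated block of $G/Z$. The support of $1_B$ is 2-regular, so it maps bijectively and equivariantly onto that of $1_{\bar B}$. Hence $\bar B$ has defect pair $(D/Z,E/Z)$. Likewise, the idempotent of an adapted $\bar B$-pair is the image of a sum of block idempotents of $C_G(D)$, one of which must be adapted. So $\bar B$ has triple $(D/Z,E/Z,\mathcal F/Z)$.

### Characters of $D$ attached to characters of $B$

If $V$ affords $\chi\in\operatorname{Irr}(B)$, let $\hat\chi(u)=\chi(ui)$ be the character of $D$ on $iV$. Fix $e\in E\setminus D$, and put $\lambda^\dagger(u)=\lambda(eu^{-1}e^{-1})$ for class functions $\lambda$ on $D$. Since $|G:D|\hat\chi(1)/\chi(1)$ is a unit and $e$ fixes $i$, we have

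$$\hat\chi(1)_2=2^{\operatorname{height}(\chi)},\qquad \widehat{\overline\chi}=\hat\chi^\dagger.\tag{2}$$

Puig's description of generalized decomposition numbers gives

$$\hat\chi(u)=\sum_{\varphi\in\operatorname{IBr}(b_u)}d^u_{\chi\varphi}\dim\big(\operatorname{Br}_{\langle u\rangle}(i)S_\varphi\big),$$

where $S_\varphi$ is the simple module affording $\varphi$. If $l(b_u)=1$, we write this as $\hat\chi(u)=n_ud^u_\chi$. By (2), $n_u$ is odd, and $d^u_\chi\ne0$ whenever $\chi$ has height 0.

Say that a $\mathbb KD$-module $W$ has *sign* $s=\pm1$ if it carries a non-degenerate bilinear form $\beta$ with

$$\beta(uv,eue^{-1}v')=\beta(v,v')\quad(u\in D),\qquad \beta(v',v)=s\,\beta(e^{-2}v,v').$$

Signs multiply under tensor products.

**Lemma 4.**

*(a) An irreducible $\lambda$ has sign $s$ if and only if $\epsilon_E(\lambda)=s$. Also $\epsilon_E(\lambda)\ne0$ if and only if $\lambda=\lambda^\dagger$.*

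*(b) If $W$ has sign $s$ and contains an irreducible $\lambda=\lambda^\dagger$ with odd multiplicity, then $\epsilon_E(\lambda)=s$.*

*(c) If $\chi\in\operatorname{Irr}(B)$ is real, then $\hat\chi$ has sign $\epsilon(\chi)$.*

*Proof.* Let $\Gamma=C_3\rtimes E$ with $C_E(C_3)=D$, and let $1\ne\zeta\in\operatorname{Irr}(C_3)$. An invariant form on $(\zeta\otimes W)^\Gamma=W\oplus eW$ vanishes on both summands. Setting $\beta(v,v')=\langle ev,v'\rangle$, we see that $W$ has sign $s$ exactly when this induced module has a non-degenerate invariant $s$-symmetric form.

The characters $(\zeta\lambda)^\Gamma$ are distinct and irreducible. Each has indicator $\epsilon_E(\lambda)$ and complex conjugate $(\zeta\lambda^\dagger)^\Gamma$. So (a) and (b) follow from Frobenius–Schur theory for $\Gamma$.

For (c), write $e=g\sigma$, and take the invariant form on $V$. The adjoint of $i$ is $gig^{-1}$. Hence $\beta(v,v')=\langle gv,v'\rangle$ is non-degenerate on $iV$. It satisfies both identities with $s=\epsilon(\chi)$. ∎

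The next lemma uses the idea of Fong's lemma; compare [GW].

**Lemma 5.** *Let $S$ be a self-dual simple $B$-module with $\dim iS$ odd, and let $t\sigma\in E$ with $t^2=1$. Then $S$ has a non-zero $C_G(t)$-invariant linear form, and $iS$ has a trivial $kC_D(t)$-summand. In particular, if $E=D\times C_2$, then $S$ has vertex $D$ and trivial source.*

*Proof.* The form $\beta(v,v')=\langle tv,v'\rangle$ is symmetric and $C_G(t)$-invariant, and it is non-degenerate on $iS$. The map $q(v)=\sqrt{\beta(v,v)}$ is linear and invariant. On $iS$ write $q=\beta(\cdot,v_0)$, so that $v_0$ is fixed by $C_D(t)$.

If $q(v_0)=0$, then $v_0^\perp/kv_0$ is a non-degenerate alternating space of odd dimension, which is impossible. So $iS=kv_0\oplus\ker(q|_{iS})$. The last claim follows from Mackey's formula, since $S$ is relatively $D$-projective. ∎

## 3. Proof of Theorem A

**(a)** By [Go, Theorem 5.1], $B$ has a 2-rational character $\chi_0$ of height 0 with indicator 1. By [BP], $\lambda\mapsto\lambda*\chi_0$ is a height-preserving bijection $\operatorname{Irr}(D)\to\operatorname{Irr}(B)$. It satisfies $d^u_{\lambda*\chi_0}=\lambda(u)d^u_{\chi_0}$, and $d^u_{\chi_0}=\pm1$.

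Put $\nu=\hat\chi_0$. Then $\widehat{\lambda*\chi_0}=\lambda\nu$, and $\nu=\nu^\dagger$ has no zeros. By (2), $\lambda*\chi_0$ is real exactly when $\lambda=\lambda^\dagger$. Suppose this holds. By Lemma 4, $\lambda\nu$ has both sign $\epsilon(\lambda*\chi_0)$ and sign $\epsilon_E(\lambda)$. So it suffices to find a $\dagger$-fixed irreducible character with odd multiplicity in $\lambda\nu$.

If there is none, then $\lambda\nu=\alpha+\alpha^\dagger$ for some character $\alpha$. Then every $\lambda\nu^n$ with $n\ge1$ has this form, so $[\lambda\nu^n,\lambda]$ is even. On the other hand, the square of a generalized character $\alpha$ is congruent to $u\mapsto\alpha(u^2)$ modulo $2\mathbb Z\operatorname{Irr}(D)$. Hence $\nu^{|D|}\equiv\nu(1)1_D\equiv1_D$, and $[\lambda\nu^{|D|},\lambda]$ is odd. This is a contradiction.

Finally, $\epsilon(\Phi)=\sum\lambda(1)\epsilon_E(\lambda)=r(1)$.

**(b)** Let $T$ be a union of conjugacy classes of elements with square 1. Let $\pi_T$ be its permutation character, and put $J=T\sigma\cap E$. We prove by induction on $|G|$, for principal blocks as well, that

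$$[\Phi,\pi_T]=|J|.\tag{3}$$

We may assume that $T$ is a single class. The sum of all such $\pi_T$ agrees with $\theta$ on $G^0$. So by (a), the two sides of (3) have the same sum over $T$. The same observation shows that the Brauer characters of a non-real block do not occur in $\pi_T^0$.

Suppose first that $G$ has a central subgroup $Z$ of order 2, and use bars for images modulo $Z$. The map $T\to\bar T$ is $n$-to-one with $n\le2$. Then $\pi_T^0=n\pi_{\bar T}^0$ and $|J|=n|\bar T\sigma\cap\bar E|$. Remark 3 and induction give (3).

Now let $Z(G)$ have odd order. Write the $B$-part of $\pi_T$ as $\alpha*\chi_0$, so that $\alpha(1)=[\Phi,\pi_T]$. For $1\ne u\in D$ and $h\in C_G(u)^0$ we have $\pi_T(uh)=\pi_{T\cap C_G(u)}(h)$. Lemma 2(c) and induction give

$$\alpha(u)d^u_{\chi_0}=|C_J(u)|.$$

Both sides vanish if $b_u$ is not real.

Let $L$ be a lattice affording $\chi_0$. Its reduction is the simple $B$-module, and $iL$ is an endo-permutation lattice by [Pu]. Let $f\in J$. The trivial summand given by Lemma 5 lifts to a rank-one $\mathcal OC_D(f)$-summand of $iL$, because $\operatorname{End}_{\mathcal O}(iL)$ is a permutation lattice. Let $\lambda_f$ be its character.

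On $C_D(f)$, the character $\nu\overline{\lambda_f}$ is afforded by a summand of $\operatorname{End}_{\mathcal O}(iL)$. It is therefore non-negative, which forces $\lambda_f(u)=d^u_{\chi_0}$. Consequently $\alpha$ agrees with $\sum_{f\in J/D}\lambda_f^D$ on $D\setminus\{1\}$. Hence

$$[\Phi,\pi_T]\equiv|J|\pmod{|D|}.$$

We have $|J|\le|D|$. If $J\ne\varnothing$, then $[\Phi,\pi_T]>0$ by Lemma 5. So $[\Phi,\pi_T]\ge|J|$ for every $T$, and summing over $T$ forces equality. ∎

**Corollary 6.** *Let $B$ be any real block, and let $u\in D$ with $b_u$ nilpotent. Put $\theta_u=\sum_{\chi\in\operatorname{Irr}(B)}\epsilon(\chi)d^u_\chi$. If $u$ is fully centralized and $C_E(u)\not\le D$, then $\theta_u=r(u)$. If $r$ vanishes on the $\mathcal F$-class of $u$, then $\theta_u=0$.*

*Proof.* By Brauer's formula, $\theta_u$ equals the corresponding sum over $\operatorname{Irr}(b_u)$, and it is non-negative [S3, Lemma 7]. It vanishes if $b_u$ is not real. Under the first hypothesis, Lemma 2(c) and the bijection of Theorem A give $\theta_u=\pm r(u)$, hence $\theta_u=r(u)$. The second claim now follows from the converse in Lemma 2(c). ∎

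## 4. Tame blocks: heights 0 and 1

Let $w\in X$ have order 4.

**Lemma 7.** *The table in Section 1 is correct. Moreover $E/X\cong C_2^2$, and $\epsilon_E(\psi)=1$ for non-linear, non-faithful $\psi$.*

*Proof.* The group $A=C_E(w)$ has index 2 in $E$, and $A\cap D=X$. So $E/X\cong C_2^2$. Since $A$ has a cyclic maximal subgroup and centralizes $w$, it is cyclic, $X\times C_2$ or modular.

If $A$ is cyclic, then $E$ has maximal class. Otherwise $A\setminus X$ contains exactly two involutions $e$ and $ez$. Then $[D,e]\le Z$ and $E=E_K$, with $w\in K$.

For faithful $\psi$, the sum of $\psi(f^2)$ over $f\in A\setminus X$ is zero. The remaining elements of $E\setminus D$ invert $w$, so their squares lie in $Z$. Thus $\mu$ is $1$, $0$ or $-1$ according as all, half or none of them are involutions. This gives the table.

For non-faithful $\psi$, apply the dihedral row to $E/\ker\psi$. This group is dihedral or equal to $D/\ker\psi\times C_2$. ∎

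We use the following facts from [Br, Ol]; see also [Bl].

* The $\chi_j$ and the extra characters are 2-rational. Exactly one of the other $2^{d-2}-1$ characters is 2-rational.
* If $D$ is dihedral and $u\ne1$, then $b_u$ is nilpotent and $d^u_{\chi_j}=\pm1$.

In all cases $b_x$ has cyclic defect group $X$, so it is nilpotent. The next lemma is essentially in [Br, Ol] too.

**Lemma 8.** *With a suitable labelling, $d^x_{\chi_j}=\pm1$, $d^x_{\chi_\psi}=\psi(x)$ and $d^x_\xi=0$.*

*Proof.* Exactly one non-linear $\psi$, say $\psi_0$, vanishes at $x$. The others form Galois conjugate pairs $\psi,\psi^-$ with $\psi^-(x)=-\psi(x)$. The number 1, together with one value $\psi(x)$ from each pair, is an integral basis of a field containing all $d^x_\chi$.

Expand the column $d^x$ in this basis as $a_0+\sum a_\psi\psi(x)$. Its Galois conjugates satisfy the same orthogonality relations as the corresponding columns of the character table of $D$. So the integer columns $a_0$ and $a_\psi$ are pairwise orthogonal, of norms 4 and 2 respectively.

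Since each $d^x_{\chi_j}$ is a non-zero integer, $a_0$ is supported on the $\chi_j$. Some Galois automorphism negates $a_\psi$, so its non-zero entries are $1$ and $-1$, at characters that are not 2-rational. Orthogonal columns of this shape have disjoint supports. ∎

**Proof of Theorem B(a).** By [S3, Proposition 9], two or four of the $\chi_j$ are real, and these have indicator 1. Put

$$\gamma=\sum_j d^x_{\chi_j}\chi_j.$$

This arises from $\sum_\chi d^x_\chi\chi$ by averaging the coefficients over their Galois conjugates. So $\gamma$ is supported on the sections of generators of $X$, and $\epsilon(\gamma)=\theta_x$. By Corollary 6, $\epsilon(\gamma)=2$ if $E$ has maximal class, and $\epsilon(\gamma)=0$ otherwise. Also $\gamma$ is real by (2), and $\gamma(1)=0$ gives $\delta=\prod_jd^x_{\chi_j}$.

If all $\chi_j$ are real, then $\epsilon(\gamma)=0$ exactly when $\delta=1$. If two are non-real, they have equal coefficients in $\gamma$. Then $\epsilon(\gamma)=0$ exactly when $\delta=-1$. This proves the rule in (a).

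If $l(B)\le2$, there is an $\mathcal F$-stable linear character $\lambda$ with $\lambda(x)=-1$. The map $\chi\mapsto\lambda*\chi$ of [BP] permutes the $\chi_j$ and negates $d^x$. Hence $\delta=1$.

If $D$ is semidihedral and $l(B)=3$, the unique extra character is real. Then $\delta=1$ follows from the rule just proved and the first assertion of (c). ∎

**Proof of Theorem B(b).** Let $\psi\ne\psi_0$ and $\chi=\chi_\psi$. The value $\hat\chi(x)=n_x\psi(x)$ determines $\chi$. By (2), $\chi$ is real exactly when $\psi=\psi^\dagger$.

Comparing coefficients in the integral basis gives $[\hat\chi,\psi]-[\hat\chi,\psi^-]=n_x$, which is odd. Since $\epsilon_E(\psi^-)=\epsilon_E(\psi)$, Lemma 4 yields $\epsilon(\chi)=\epsilon_E(\psi)$.

Next let $d\ge4$ and $\chi=\chi_{\psi_0}$. This character is real, being the only 2-rational character of height 1. The character $\hat\chi$ is rational, with $\hat\chi(x)=0$ and $\hat\chi(1)\equiv2\pmod4$.

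The pairs $\psi,\psi^-$ contribute 0 to $\hat\chi(x)$ and a multiple of 4 to $\hat\chi(1)$. Let $a$ be the total multiplicity of the two linear characters that are trivial on $X$. The other two linear characters then also have total multiplicity $a$. So $a+[\hat\chi,\psi_0]$ is odd. The three characters counted in this sum have $\epsilon_E=1$ by Lemma 7. Hence $\epsilon(\chi)=1$.

Finally let $d=3$. Nilpotent blocks are covered by Theorem A, and $D_8$ by [M3]. Non-nilpotent blocks with $D=Q_8$ are treated in the next section. ∎

## 5. The extra characters

Assume $m>0$. In this section, if $D=Q_8$, we call all three characters of height 1 extra.

Put $C=C_G(z)$ and $b=b_z$. By Remark 3, $b$ is real, with the same pair $(D,E)$ and the same special subgroups $Q_8$ as $B$. We now use $\chi_j,\chi_\psi,\xi$ for the characters of $b$.

The dominated block $\bar b$ of $C/Z$ has dihedral or Klein four defect group. Comparing heights and Galois orbits, the characters of $b$ that are non-trivial on $Z$ are the extra characters and the $\chi_\psi$ with $\psi$ faithful.

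By Erdmann's tables [Er] (see also [Bl]), the decomposition matrix of $b$ has the following rows.

| type | $\chi_1,\dots,\chi_4$ | $\chi_\psi$ | extra |
|---|---|---|---|
| 2A | 10, 10, 11, 11 | 21 | 01 |
| 2B | 10, 10, 11, 11 | 01 | 21 |
| 3A | 100, 110, 101, 111 | 211 | 010, 001 |
| 3B | 100, 110, 101, 111 | 010 | 001, 211 |
| 3K | 100, 010, 001, 111 | 011 | 110, 101 |

By inspection, the distinct restrictions $\rho$ of the characters of positive height are linearly independent. Moreover

$$\chi_j^0=\tfrac12\sum_\rho c_{j\rho}\,\rho\qquad\text{with }c_{j\rho}=\pm1,$$

and the columns of $(c_{j\rho})$ are orthogonal. For $\chi$ of positive height, write $c_{j\chi}=c_{j\chi^0}$ and put

$$v_\chi=\sum_jc_{j\chi}\chi_j,\qquad \Delta_\chi=2\chi-v_\chi.$$

Then $\Delta_\chi^0=0$. Also $v_\chi$ is orthogonal to every combination of the $\chi_j$ that vanishes on $C^0$. These two properties determine $v_\chi$. So $\chi\mapsto\Delta_\chi$ commutes with complex conjugation, and with Galois automorphisms fixing the roots of unity of odd order.

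For extra $\xi$, the function $2\xi+v_\xi$ is a linear combination of projective characters, so it vanishes off $C^0$. Translating by $z$ shows that $-2\xi+v_\xi$ vanishes off $zC^0$. Also $2\xi+v_\xi=4\xi$ on $C^0$. Hence

$$\xi\text{ vanishes off }C^0\cup zC^0,\qquad[\xi,\chi_1]^0_C=c_{1\xi}/4.\tag{4}$$

### Reduction from $B$ to $b$

Let $\mathcal S=\{g\in C:z\in\langle g\rangle\}$. Its $G$-conjugates by elements outside $C$ are disjoint from it. So induction $\eta\mapsto\eta^G$ is an isometry on class functions supported on $\mathcal S$, and $\eta^G$ agrees with $\eta$ on $\mathcal S\cup C^0$. Square roots of elements of $\mathcal S$ lie in $C$, so also $\epsilon(\eta^G)=\epsilon(\eta)$.

The function $\gamma_b$ of Section 4 is supported on $\mathcal S$. Both $\gamma_b$ and $\gamma_B$ are induced from the same class function of $C_G(x)$. Hence $\gamma_b^G=\gamma_B$.

Each $\Delta_\chi$ is supported on $\mathcal S$ as well. The only section left to check is that of a non-central involution $y$, when $D$ is semidihedral. In $C$, the corresponding block is nilpotent with Klein four defect group. So the column $d^y$ has norm 4 and is supported on the $\chi_j$. It is therefore orthogonal to $v_\chi$, as required.

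**Lemma 9.** *There is a bijection $\chi\mapsto\chi'$ between the characters of positive height of $b$ and of $B$ such that*

$$\Delta_\chi^G=\pm2\chi'-v'_\chi,$$

*where $v'_\chi$ is a signed sum of the four characters of height 0 of $B$. It commutes with complex conjugation and maps extra characters to extra characters. For extra $\xi$ we have $\epsilon(\xi')=\epsilon(\xi)$.*

*Proof.* Since $\Delta_\chi\equiv\gamma_b\pmod2$, we have $\Delta_\chi^G\equiv\gamma_B\pmod2$. As $\Delta_\chi^G$ has norm 8, it has the stated shape. Its block components vanish at 1, so $\chi'\in\operatorname{Irr}(B)$. The map $\chi\mapsto\chi'$ inherits the equivariance of $\chi\mapsto\Delta_\chi$.

Suppose that $\chi'=\phi'$ with $\chi\ne\phi$.

* If $\chi^0\ne\phi^0$, then $\Delta_\chi^G\perp\Delta_\phi^G$. This forces $\Delta_\chi^G\pm\Delta_\phi^G=\pm4\chi'$ for one choice of sign. Evaluating at 1 gives a contradiction.
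* If $\chi^0=\phi^0$, then $(\chi-\phi)^G$ has norm 2, so it involves only characters of height 0. Hence $\chi-\phi$ is 2-rational, and so are $\chi$ and $\phi$. But only one $\chi_\psi$ is 2-rational.

Thus the map is injective, and it is bijective by counting.

Let $d\ge4$. Since $(\chi_\psi-\chi_{\psi_0})^G$ has norm 2 for $\psi\neq\psi_0$, all $\chi'_\psi$ have the same degree. Some of them are not 2-rational, so all have height 1. Therefore extra characters correspond to extra characters.

Finally let $\xi$ be real and extra, and put $\eta=(\Delta_\xi+\gamma_b)/2$. Then $\eta-\xi$ and $\eta^G\mp\xi'$ are real combinations of characters of height 0. They are thus virtual characters of real representations.

If $\epsilon(\xi)=1$, then $\eta$ and $\eta^G$ are such virtual characters too, so $\epsilon(\xi')=1$. Conversely, if $\epsilon(\xi')=1$, then $(\eta^G)_C$ is such a virtual character. By (4), it contains $\xi$ with multiplicity $[\eta,\xi]=1$. Hence $\epsilon(\xi)=1$. ∎

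**The first assertion of Theorem B(c).** Suppose that two extra characters $\xi,\overline\xi$ are non-real. Then $v'_\xi$ is orthogonal to its complex conjugate. So $B$ has two non-real characters of height 0.

Suppose instead that all extra characters are real. Choose real $\chi,\phi\in\operatorname{Irr}(b)$ of positive height with $\chi^0\ne\phi^0$. Then $\gamma_B,v'_\chi,v'_\phi$ are real and pairwise orthogonal. Three orthogonal vectors in $\{\pm1\}^4$ cannot all be fixed by one transposition. So all characters of height 0 are real.

The same argument applies to $b$. By Lemma 9, it remains to compute $\epsilon(\xi)$ for real extra $\xi\in\operatorname{Irr}(b)$.

### The case $\mu\ne0$

Form $\hat\xi$ with respect to $b$. It is rational, and $z$ acts as $-1$. So $\hat\xi$ is $n$ times the sum of the $2^{d-3}$ Galois conjugate faithful characters of $D$. Its degree is $2^{d-2}n$, so $n$ is odd by (2). Lemma 4 gives $\epsilon(\xi)=\mu$. This also completes Theorem B(b) for $Q_8$.

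### The case $\mu=0$

Now $d\ge4$ and $E=E_K$. The extra characters are real, so all characters of height 0 are real in both blocks. By Theorem B(a), $b$ is not of type 3K.

We first identify the sign $\tau$ of $B$. Let $\chi=\chi_\psi$ with $\psi$ faithful. Both $\chi$ and $\chi'$ are non-real. So $\epsilon(\Delta_\chi^G)=\epsilon(\Delta_\chi)$ says that $v'_\chi$ and $v_\chi$ have the same sum of coefficients. This sum is 4 in types 2A and 3A, and 0 in types 2B and 3B. Since $|v'_\chi(1)|=2\chi'(1)$, we get $\tau=1$ in the former types and $\tau=-1$ in the latter. The table now gives

$$c_{1\xi}=-\tau\quad(m=1),\qquad c_{1\xi_1}c_{1\xi_2}=\tau\quad(m=2).\tag{5}$$

We pass to $\bar C=C/Z$, where $\bar E=\bar D\times\langle\bar e\rangle$. The simple module with Brauer character $\chi_1^0$ has trivial source by Lemma 5. Let $\chi_0\in\operatorname{Irr}(\bar b)$ be the character of its trivial source lift. It has height 0, and its generalized decomposition numbers are non-negative. Hence $d^u_{\chi_0}=1$ for all $1\ne u\in\bar D$.

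Let $T$ be the image in $\bar C$ of $\{g\in C:g^2=1\}$, and put $J=T\sigma\cap\bar E$. We obtain $\epsilon(\xi)$ from the integrality of $[\pi_T,\chi_0]$. Write $\bar r$ and $\bar\theta$ for the functions $r$ and $\theta$ of the quotient.

For $y\in D\setminus X$, put $s(y)=1$ if $(ey)^2=1$, and $s(y)=-1$ otherwise. Then $J$ consists of $\bar e$ and the elements $\bar e\bar y$ with $s(y)=1$; it does not contain $\bar e\bar w$. Since $\mu=0$, the function $s$ takes opposite values on the two classes in $D\setminus X$. Therefore

$$|J|=\bar r(1)/2,\qquad|C_J(\bar y)|=2+s(y).$$

Let $Y$ consist of $m$ elements $y\in D\setminus X$, one from each class of special subgroups $Q_8$. The corresponding $\bar y$ are fused with $\bar w$. Let $\mathcal R$ represent the non-trivial classes of $\bar D$ other than those of these $\bar y$. Then $\mathcal R$ represents the non-trivial $\bar b$-subsections, and its elements are fully centralized.

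By Corollary 6,

$$1=\epsilon(\chi_0)=[\bar\theta,\chi_0]^0+\sum_{u\in\mathcal R}\frac{\bar r(u)}{|C_{\bar D}(u)|}.$$

The same sum taken over all classes of $\bar D$ equals 1, and $\bar r(\bar y)=0$. So $[\bar\theta,\chi_0]^0=\bar r(1)/|\bar D|$.

For $h\in C^0$, the number $2\pi_T(\bar h)$ counts the square roots of $h$ in $C$. Among the characters of $b$ that are non-trivial on $Z$, only the extra ones are real. With (4), this gives

$$[\pi_T,\chi_0]^0_{\bar C}=\frac{|J|}{|\bar D|}+\frac14\sum_\xi\epsilon(\xi)c_{1\xi}.$$

By (3), applied to the nilpotent block $\bar b_u$, each $u\in\mathcal R$ contributes $|C_J(u)|/|C_{\bar D}(u)|$ to $[\pi_T,\chi_0]$. The orbit-counting lemma now yields

$$[\pi_T,\chi_0]=|J/\bar D|+\frac14\Big(\sum_\xi\epsilon(\xi)c_{1\xi}-\sum_{y\in Y}(2+s(y))\Big).$$

So the bracket is divisible by 4.

If $m=1$, then (5) gives $\epsilon(\xi)=\tau s(y)$. Since $y^2=z$, we have $s(y)=-1$ exactly when $y\in K$. If $m=2$, the second sum equals 4, and (5) gives $\epsilon(\xi_1)\epsilon(\xi_2)=-\tau$. This completes the proof of Theorem B. ∎

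## 6. Proofs of Theorem C and Corollary E

**Necessity.** Condition 1 was proved in Section 2. It excludes only the case where $E$ has maximal class and $l(B)=2$.

Condition 2 sharpens [S3, Proposition 2]. Let $V=\langle z,y\rangle$ be a special Klein four-group with $y\notin K$. Then $ew$ centralizes $V$, and every element of $C_E(V)\setminus V$ has square $z$.

By Lemma 2(c), $b_V$ has defect pair $(V,C_E(V))$. The group $N_G(V,b_V)$ permutes the extended defect groups of $b_V$, and these are conjugate under $C_G(V)$. So $N_G(V,b_V)$ centralizes $z$. This contradicts the assumption that $V$ is special.

**Existence.** Let $H<\hat H$ have index 2, with Sylow 2-subgroups $D<E$. By [S3, Proposition 3], there is a real block with defect pair $(D,E)$ that has the fusion system and Morita class of the principal block $B_0(H)$. It is induced from $H\times C_3$. The character corresponding to $\chi\in\operatorname{Irr}(B_0(H))$ has degree $2\chi(1)$ and indicator $|H|^{-1}\sum_{g\in\hat H\setminus H}\chi(g^2)$.

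We use the following pairs. Here $p$ and $q$ are odd primes, chosen by Dirichlet's theorem to give the required $d$.

* **Nilpotent blocks.** Take $(H,\hat H)=(D,E)$.
* **Dihedral $D$.** Take $H=\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $\hat H=H\times C_2$. As in [S3], take also $\mathrm{PGL}_2(p^2)<\mathrm{P\Gamma L}_2(p^2)$, and $\mathrm{PSL}_2(p^2)$ inside $\mathrm{PGL}_2(p^2)$ or $\mathrm{PGL}_2^*(p^2)$.
* **$m=1$ and $l(B)=2$.** Let $H$ be one of the two groups $\mathrm{SL}_2(q).2$ with $H/Z=\mathrm{PGL}_2(q)$. Their Sylow subgroups are quaternion and semidihedral, and $\tau\equiv q\pmod4$. Adjoin $f$ with $f^2\in Z$ and $h^f=h\kappa(h)$, where $\kappa\in\operatorname{Hom}(H,Z)$. The four choices give all four subgroups $K$.
* **$m=2$.** Take $H=\mathrm{SL}_2(q)$, so that $\delta\equiv q\pmod4$. Let $\hat H$ be $H\times C_2$, $H*C_4$ or either group $\mathrm{SL}_2(q).2$. For $\mu=0$ and $\tau=1$, extend $\mathrm{SL}_2(p^2)$ by its field automorphism.
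* **Semidihedral $D$ with a special Klein four-group.** Let $H$ be $\mathrm{PGL}_2^*(p^2)$, or $\mathrm{SL}_3(q)$ with $q\equiv3\pmod 4$, or $\mathrm{SU}_3(q)$ with $q\equiv1\pmod4$. In the last two cases $\tau\equiv q\pmod 4$. The group $H\times C_2$ gives $K=D$. Extending by the field automorphism in the first case, and by transpose-inverse in the others, gives $C_E(x)\le D$. Then $K$ is dihedral by condition 2.

It remains to realize the three exceptional lists for $d=4$.

Let $H=2.A_7$, and let $\hat H$ be either Schur cover of $S_7$. The degrees of height 0 in $B_0(H)$ are $1,15,21,35$, and the degree of height 1 is 14 [At]. So $\delta=1$ and $\tau=-1$. The two faithful characters of degree 14 are real and are interchanged by $\hat H$, so $\mu=0$.

By Theorem B, $\epsilon(\xi_1)=\epsilon(\xi_2)\ne0$. Changing the cover multiplies the squares of all elements of $\hat H\setminus H$ by $z$. This negates both indicators, so both signs occur.

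Finally, let $G=6.S_6$ be the fibre product of $3.S_6$ and $\mathrm{\Sigma L}_2(9)$ over $S_6$. It has a unique block lying over the non-trivial characters of its normal subgroup $C_3$. This block is real, with $D=Q_{16}$, $m=2$ and $\mu=0$. Its degrees of height 0 are $6,6,18,30$ [At]. So $\delta=-1$, and both extra characters are non-real. ∎

**Proof of Corollary E.** The block is the Monster's only block of defect 4, so it is real. It has $l(B)=3$. Every real irreducible character of the Monster is rational [At], so the faithful $\psi$ give non-real $\chi_\psi$. Thus $\mu=0$, and Theorem C gives $E=D\times C_2$. By Theorem B, all characters of height 0 are real.

In type $SD(3\mathcal C)_{2,1}$, the rows of height 0 of the decomposition matrix are 010, 001, 110, 101 [Er]. Lemma 5 would then give two non-isomorphic simple modules with vertex $D$ and trivial source.

By Green correspondence, such modules correspond to distinct simple modules of the Brauer correspondent in $N_G(D)$. That block has only one simple module, since $\operatorname{Aut}(D)$ is a 2-group. This excludes $SD(3\mathcal C)_{2,1}$. ∎

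## 7. Proof of Theorem D

Here $\operatorname{Aut}_{\mathcal F}(D)=\langle\alpha\rangle$ has order 3 and acts freely on $D\setminus\{1\}$. All $b_u$ with $u\ne1$ are nilpotent. By [EKKS], which uses the classification of finite simple groups, $B$ is Morita equivalent to $\mathcal O[D\rtimes C_3]$.

So all characters have height 0. The decomposition matrix has rows 100, 010, 001, belonging to characters $\chi_1,\chi_2,\chi_3$, and $N=(|D|-1)/3$ rows 111.

**Splitting.** Put $V=\Omega_1(D)$. If $E$ acts non-trivially on $V$, then $E\setminus D$ inverts $\alpha$. Also $D$ is then free over $(\mathbb Z/2^n)[E/D]$, so $E\cong C_{2^n}\wr C_2$.

Otherwise $E$ centralizes $\alpha$, and $b_V$ has defect pair $(D,E)$. The Frattini argument in $N_G(V,b_V)$ gives a 3-element $g$ that normalizes $E$ and has $C_D(g)=1$. Then $C_E(g)$ is a complement to $D$.

So in both cases there is an involution $e\in E\setminus D$, and all $\epsilon_E(\lambda)$ are non-negative. For real $\chi$, the character $\hat\chi=\hat\chi^\dagger$ has odd degree. Lemma 4 gives $\epsilon(\chi)=1$.

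**Counting.** Let $a\in\{1,3\}$ be the number of real characters among $\chi_1,\chi_2,\chi_3$, and take $\chi_1$ real. Apply Brauer's permutation lemma to the generalized decomposition matrix. The number of real characters is $a$ plus the number of $\alpha$-orbits on $D\setminus\{1\}$ that are stable under $u\mapsto eu^{-1}e$.

This map has $r(1)$ fixed points in $D$. If $E$ centralizes $V$, the stable orbits are fixed pointwise, so there are $(r(1)-1)/3$ of them. In the wreath case each stable orbit has one fixed point, so there are $2^n-1$. It remains to show that $a=1$ in the first case and $a=3$ in the second.

The Cartan matrix gives $[\chi_1,\chi_1]^0=1-N/|D|$. There are $N$ non-trivial subsections, and each $d^u_{\chi_1}$ is a non-zero integer. Hence $d^u_{\chi_1}=\pm1$. Also $d^u_{\chi_1}=d^u_{\chi_2}=d^u_{\chi_3}$, because the differences of these characters are virtual projective characters.

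Let $\lambda$ be the generalized character of $D$ that is 0 on $D^2$ and 4 elsewhere. Then $\eta=\lambda*\chi_1$ is a real generalized character of norm 4, with $\eta(1)=0$ and $[\eta,\chi_j]=1$ for $j\le3$. So $\eta=\chi_1+\chi_2+\chi_3-\chi$ for some real irreducible $\chi$. Therefore

$$a-1=\epsilon(\eta)=\frac4{|D|}\sum_ud^u_{\chi_1}\theta_u,$$

where $u$ runs over the $\mathcal F$-classes outside $D^2$.

If $E$ centralizes $V$, all squares of elements of $E\setminus D$ lie in $D^2$. Corollary 6 gives $a=1$.

In the wreath case, the squares outside $D^2$ are the $2^{n-1}$ generators of $C_D(e)$. They are pairwise non-conjugate, and each has $\theta_u=r(u)=2^n$. By Galois conjugacy they have a common value of $d^u_{\chi_1}$. So $a-1=\pm2$, and $a=3$. ∎
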